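# Optimal Hong-Ou-Mandel interference of arbitrary two-photon wavepackets in a Franson interferometer

Claude

*Autonomous unpublished manuscript*

## Abstract

We show theoretically that two photons confined to separate interferometers can reproduce the Hong-Ou-Mandel (HOM) fringe of an arbitrary two-photon wavepacket, and we determine the highest possible efficiency. The HOM-type fringe observed previously in a polarization-based Franson interferometer agrees with the beamsplitter fringe for exchange-symmetric wavepackets, but it does not test the indistinguishability of the photons. A random delay and time-resolved coincidence counting remove this restriction. For wavepackets occupying $d$ temporal modes, polarization entanglement then gives the exact HOM fringe with efficiency $1/(d-1)$, which is optimal. With $K$-dimensional entanglement ($2\le K\le d$) the optimum is $(K-1)/(d-1)$. It is reached without feed-forward if and only if $K=2$ or $K$ is a power of two dividing $d$. We also derive a tight relation between visibility, efficiency and entanglement, and extend the interferometer to $N$ photons with optimal scaling in $d$.

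## Introduction

Hong-Ou-Mandel (HOM) interference<sup>1</sup> is the standard test of whether two photons are indistinguishable, and it underlies much of photonic quantum information processing<sup>2</sup>. Its usefulness comes from the fact that one formula holds for every input. If two photons with joint temporal state $\rho$ enter a balanced beamsplitter (BS), the coincidence probability is $[1-\mathrm{Tr}(\rho S)]/2$, where $S$ exchanges the two wavepackets. For independent wavepackets, the dip therefore measures the overlap $\mathrm{Tr}(\rho_1\rho_2)$ without prior knowledge of either state<sup>3</sup>. The photons need not arrive at the BS together<sup>4</sup>. Kim, Lee, Kwon and Moon<sup>5</sup> went further and observed HOM-type fringes with no common BS, by sending polarization-entangled photons into a Franson interferometer<sup>6</sup>. As we explain below, however, their fringe depends only on the joint spectral intensity and cannot serve as a test of indistinguishability.

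Several other works bear on this problem. Kodama, Hance and Hofmann<sup>7,8</sup> recently obtained a nonlocal HOM effect for independent photons by swapping optical modes between two stations. Each photon then has a path to both stations, and the half of the events in which the photons meet is discarded. For strictly separate paths, auxiliary entanglement permits Bell-state analysis<sup>9,10</sup>, which reveals the exchange symmetry of qubits<sup>3</sup>, but this requires an entangled state as large as the state under test. Without entanglement, exchange symmetry is almost hidden from local measurements<sup>11-13</sup>. The number of copies needed to estimate an overlap has been found up to constant factors, both with classical<sup>14</sup> and with limited quantum<sup>15</sup> communication. These results leave open how efficiently a given entangled state can produce the full HOM fringe of multimode photons, and whether a Franson interferometer can reach that limit.

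In this paper, we first show that the polarization entanglement used in ref. 5 suffices to give the exact HOM fringe of every two-photon wavepacket, using linear optics and no additional photons. We then extend the scheme to path entanglement and prove that both versions are optimal, even among schemes with unlimited classical communication. We identify exactly when the optimum can be reached without feed-forward, and show how many detection outcomes must be resolved. Finally, we treat $N$ photons in $N$ separate interferometers. All results are analytical and assume ideal components.

## Results

We consider one photon at each of two stations, A and B, with no optical path between the stations. Each wavepacket lies in $d\ge2$ orthogonal temporal modes, which we take to be time bins $t=0,\dots,d-1$. The joint temporal state $\rho$ is unknown. It may be mixed or entangled, and it includes any delay used to scan the fringe. An auxiliary degree of freedom, such as polarization or path, has $K$ modes per station and is in a fixed state $\omega$. The input is thus $\rho\otimes\omega$.

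In a *Franson-type scheme*, the stations share a random setting, each makes a local measurement, and the two records are compared afterwards to decide whether the event is counted. Settings and outcomes are finite in number. Such measurements are also called localizable<sup>16,17</sup>. Because each station holds one photon, every local measurement can be built from mode sorting, linear optics<sup>18</sup> and photodetection.

We say that a scheme gives the HOM fringe with visibility $\mathcal V$ and efficiency $\eta>0$ if the counting probability is $\mathrm{Tr}(\rho E)$ for all $\rho$, where

$$E=\frac{\eta}{2}\,(1-\mathcal V S). \quad (1)$$

Product states span the operator space, so requiring this only for independent wavepackets is an equivalent condition. An ideal BS has $\eta=\mathcal V=1$. We write $\Pi_\pm=(1\pm S)/2$, so that unit visibility means $E=\eta\Pi_-$. By linearity, it is enough to calculate with pure states of wave function $\psi(t,u)$. For matrices, $\|\cdot\|$ denotes the Hilbert-Schmidt norm and $\|\cdot\|_1$ the trace norm.

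**Interferometer setup.** Let the polarization state be $(|H\rangle|H\rangle+|V\rangle|V\rangle)/\sqrt2$. Relative to the $H$ component, the $V$ component is delayed by $\tau$ bins at A and by $-\tau$ bins at B. This is the action of the double-sided mirror in ref. 5, with the imbalance common to both interferometers removed. Each photon is analyzed at $\pm45^\circ$, with results $a,b=\pm1$. The amplitude for detection at times $t$ and $u$ is

$$\frac{1}{2\sqrt2}\left[\psi(t,u)+ab\,\psi(t-\tau,u+\tau)\right]. \quad (2)$$

If the detection times are ignored, the probability of $ab=-1$ is

$$P_{\rm F}=\tfrac12\left\{1-\mathrm{Re}\,\mathrm{Tr}\left[\rho\,(D_\tau\otimes D_{-\tau})\right]\right\}, \quad (3)$$

where $D_\tau$ is the delay operator. In comparison, a BS preceded by a delay $\tau$ of the second photon gives

$$P_{\rm BS}=\tfrac12\left\{1-\mathrm{Tr}\left[\rho\,(D_\tau\otimes D_{-\tau})S\right]\right\}. \quad (4)$$

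The two fringes agree when $S\rho=\rho$. In general they differ, since $D_\tau$ is diagonal in frequency and Eq. (3) contains only the joint spectral intensity. For example, Eq. (3) has a perfect dip at $\tau=0$ even for orthogonal wavepackets, for which Eq. (4) gives $1/2$.

We therefore make three changes to the setup. (i) The delays are cyclic, so that times are counted modulo $d$. This is done by switching the bins that would leave the window into a delay that differs by $d$ bins. (ii) For each photon pair, $\tau$ is drawn uniformly from $1,\dots,d-1$, much as in round-robin quantum key distribution<sup>19</sup>. (iii) The detection times are recorded, and an event is counted only if $ab=-1$ and $t-u=\tau$.

**HOM interference of polarization-entangled photons with arbitrary wavepackets.** When $t-u=\tau$, the second amplitude in Eq. (2) becomes $\psi(u,t)$. The two local delays have then exchanged the arguments of the wave function, although neither photon has left its station. Adding the two analyzer results with $ab=-1$ and averaging over $\tau$, we obtain

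$$P=\frac{1}{d-1}\sum_{t\ne u}\frac14\left|\psi(t,u)-\psi(u,t)\right|^2=\frac{1}{d-1}\cdot\frac{1-\mathrm{Tr}(\rho S)}{2}. \quad (5)$$

This is Eq. (1) with $\mathcal V=1$ and $\eta=1/(d-1)$. The fringe responds to spectral phase, timing jitter and impurity exactly as the BS fringe does. If ordinary delay lines replace the cyclic ones, only the terms with $t>u$ remain, and the same fringe appears at half the efficiency.

**HOM interference of path-entangled photons.** The efficiency increases with the dimension of the entanglement. Let $K=2^n$ divide $d$, label the paths by $n$-bit strings $k$, and let the path state be $\sum_k c_k|k\rangle|k\rangle$. We combine projection onto random blocks<sup>15</sup> with hyperentanglement-assisted Bell-state analysis<sup>10</sup>.

The shared setting is a uniformly random relabelling of the time bins as $(\beta,j)$, where $\beta=1,\dots,d/K$ labels a block and $j$ is an $n$-bit string. In path $k$, each station moves bin $(\beta,j)$ to $(\beta,j\oplus k)$, where $\oplus$ is bitwise addition. The paths are then combined in a local multiport with amplitudes $(-1)^{k\cdot r}/\sqrt K$. The amplitude for detection in bin $(\beta,j)$ of port $r$ at A and in bin $(\beta',j')$ of port $r'$ at B is $\langle v|\psi\rangle$, where

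$$|v\rangle=\frac1K\sum_k \bar c_k(-1)^{k\cdot z}\,|\beta,j\oplus k\rangle|\beta',j'\oplus k\rangle,\qquad z=r\oplus r'. \quad (6)$$

With $\delta=j\oplus j'$, an event is counted if $\beta=\beta'$ and $z\cdot\delta$ is odd.

For $c_k=1/\sqrt K$ and $\beta=\beta'$, Eq. (6) equals $\pm K^{-1}|\beta,\delta,z\rangle$, where

$$|\beta,\delta,z\rangle=\frac{1}{\sqrt K}\sum_k(-1)^{k\cdot z}|\beta,k\rangle|\beta,k\oplus\delta\rangle .$$

These vectors form an orthonormal basis for two photons in block $\beta$, and they are eigenvectors of $S$ with eigenvalue $(-1)^{z\cdot\delta}$. Each corresponds to $K^2$ detection events, one for each choice of $(j,r)$. The counted events thus add up to the projector onto the states $(|t,u\rangle-|u,t\rangle)/\sqrt2$ with $t$ and $u$ in the same block. Two given bins fall in the same block with probability $(K-1)/(d-1)$, so

$$E=\frac{K-1}{d-1}\,\Pi_- . \quad (7)$$

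The bunching peak follows in the same way from the events with $\beta=\beta'$ and $z\cdot\delta$ even. The events with $\delta=0$ project onto the states $|t,t\rangle$. If these are kept with probability $\eta=(K-1)/(d-1)$, the result is $\eta\Pi_+$. For $K=d$, no event is discarded.

**Relation between visibility, efficiency and entanglement.** We now show that Eqs. (5) and (7) cannot be improved. Let $R=\|\omega^\Gamma\|_1$, where $\Gamma$ denotes transposition at B, so that $(R-1)/2$ is the negativity<sup>20</sup>. Every scheme satisfying Eq. (1) obeys

$$\eta\,(\mathcal V d-1)\le R-1 . \quad (8)$$

This holds for arbitrary local operations, including nonlinear ones, and for any amount of two-way classical communication. It also holds if $\omega$ is carried by other particles.

The proof uses the partial-transposition method of quantum data hiding<sup>11-13</sup>, from which the case $R=1$ is known. Let $M$ be the measurement operator of the counted events on the temporal and auxiliary modes together, so that $\mathrm{Tr}(\rho E)=\mathrm{Tr}[M(\rho\otimes\omega)]$. Both $M$ and $1-M$ are sums of products of positive local operators. Hence $0\le M^\Gamma\le1$, and

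$$\mathrm{Tr}[S(1-2E)]=\mathrm{Tr}\left[(1-2M^\Gamma)(S^\Gamma\otimes\omega^\Gamma)\right]\le\|S^\Gamma\|_1\,\|\omega^\Gamma\|_1=dR. \quad (9)$$

Here we used $S^\Gamma=\sum_{t,u}|t,t\rangle\langle u,u|$. Since $\mathrm{Tr}\,S=d$, the left side equals $d+\eta d(\mathcal Vd-1)$, which proves Eq. (8).

A pure state with Schmidt amplitudes $c_k\ge0$ has $R=(\sum_kc_k)^2\le K$, with equality only if it is maximally entangled. By convexity, $R\le K$ for mixed states as well. Unit visibility therefore requires

$$\eta\le\frac{K-1}{d-1}, \quad (10)$$

and both interferometers above are optimal. Equation (8) also gives $\mathcal V\le1/d$ without entanglement, however many events are discarded.

The relation is tight for imperfect entanglement and for reduced visibility too. Let $K=2^n<d$ divide $d$, and let $\omega=\sum_{k,l}w_{kl}|k,k\rangle\langle l,l|$ with $w_{kl}\ge0$. This family contains every pure state in its Schmidt basis, as well as its uniformly dephased versions, and it has $R=\sum_{k,l}w_{kl}$. For a counted event, Eq. (6) averaged over the pure components of $\omega$ gives

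$$\langle v|v\rangle=K^{-2},\qquad \langle v|S|v\rangle=-K^{-2}\sum_kw_{k\oplus\delta,k}.$$

There are $dK^2/2$ such events for each $\delta\ne0$. Suppose that we also count the events with $\beta\ne\beta'$, with probability $q$. Together these events project onto pairs of bins in different blocks, so they add $qd(d-K)$ to $\mathrm{Tr}\,E$ and nothing to $\mathrm{Tr}(SE)$. Thus

$$\mathrm{Tr}\,E=\tfrac d2(K-1)+qd(d-K),\qquad \mathrm{Tr}(SE)=-\tfrac d2(R-1).$$

Finally, let both stations first apply the same Haar-random unitary transformation to the time bins. By Carathéodory's theorem, a finite weighted set of unitaries gives the same average. This step turns $E$ into a combination of $1$ and $S$ and preserves both traces<sup>21</sup>. We obtain Eq. (1) with

$$\eta(\mathcal Vd-1)=R-1,\qquad \eta(d-\mathcal V)=K-1+2q(d-K). \quad (11)$$

At $q=0$, the visibility is $\mathcal V=(1+\gamma d)/(d+\gamma)$, where $\gamma=(R-1)/(K-1)$. Increasing $q$ moves the scheme along the boundary of Eq. (8). It reaches $\eta=1$ and $\mathcal V=R/d$ at $q=(d-K+1-R/d)/[2(d-K)]\le1$.

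**Optimal interference with and without feed-forward.** If A may signal to B before the second photon is measured, the bound of Eq. (10) is reached for all $2\le K\le d$. Station A applies the measurement with Kraus operators $\binom{d-1}{K-1}^{-1/2}Q_W$, where $Q_W$ projects onto a set $W$ of $K$ bins. It announces $W$ and teleports<sup>22</sup> the resulting $K$-dimensional state to the auxiliary modes at B. Station B then projects onto the antisymmetric states of $W\otimes W$. Each pair of bins belongs to $\binom{d-2}{K-2}$ of the sets, which gives Eq. (7).

A Franson interferometer has no such signal, and the answer then depends on the arithmetic of $K$ and $d$. *For $2\le K\le d$, a Franson-type scheme with $\mathcal V=1$ and $\eta=(K-1)/(d-1)$ exists if and only if $K=2$, or $K$ is a power of two that divides $d$.*

Akibue and Miyazaki<sup>17</sup> proved a related restriction for rank-one projective measurements with $K=d$, and we use the same matrix representation. Here the measurement may have high rank, may be probabilistic, and may have $K<d$. Sufficiency was shown in Eqs. (5) and (7). We prove necessity in four steps.

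(i) *Conditions on the detection events.* The operator $E=\eta\Pi_-$ is an average over the settings and the pure components of $\omega$. Every term in the average is positive, and is therefore supported on the antisymmetric subspace. By Eq. (9), its trace is at most $d(K-1)/2$. This is also the trace of $E$, so every term attains the bound. We may thus fix one setting and one component, and the component must be maximally entangled. We write it as $\sum_k|k,k\rangle/\sqrt K$, and from now on $E$ denotes this single term.

Refine the two local measurements into rank-one operators, and write the corresponding vectors as nonzero $d\times K$ matrices $A_x$ and $B_y$. Completeness implies that each family spans all $d\times K$ matrices and that

$$\sum_xA_xA_x^\dagger=K\,1_d,\qquad \sum_xA_x^\dagger ZA_x=(\mathrm{Tr}\,Z)\,1_K \quad (12)$$

for every $d\times d$ matrix $Z$, and likewise for $B_y$. The event $(x,y)$ has measurement vector $v=A_xB_y^{T}/\sqrt K$, written as a $d\times d$ matrix on which $S$ acts by transposition.

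Let $G=A_x^\dagger B_y$, with symmetric and antisymmetric parts $G_\pm$. Then

$$K\langle v|S|v\rangle=\mathrm{Tr}(G\bar G)=\|G_+\|^2-\|G_-\|^2 .$$

The sum of this expression over all events is $K\,\mathrm{Tr}\,S=Kd$, and Eq. (12) gives $\sum\|G\|^2=K^2d$. Hence $\sum\|G_-\|^2=Kd(K-1)/2$. If the event is counted with probability $f_{xy}$, then

$$\frac{d(K-1)}2=-\mathrm{Tr}(SE)=\frac1K\sum_{x,y}f_{xy}\left(\|G_-\|^2-\|G_+\|^2\right).$$

This is possible only if every event with $G_-\ne0$ has $f_{xy}=1$ and $G_+=0$. Consequently, every $G$ is either symmetric or antisymmetric. Moreover, if $G$ is antisymmetric and nonzero, the event is counted, so $A_xB_y^T$ is antisymmetric.

(ii) *The matrices are isometries.* Since $G^T=\pm G$, we have $GG^\dagger=\overline{G^\dagger G}$. Summing over $y$ with Eq. (12) gives $KA_x^\dagger A_x=\|A_x\|^2\,1_K$. The same argument applies to $B_y$, so we may rescale all these matrices to be isometries. If $G$ is antisymmetric and nonzero, then $A_xB_y^T=-B_yA_x^T$ shows that $A_x$ and $B_y$ have the same range. In that case $B_y=A_xG$ and $A_x=B_yG^\dagger$.

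(iii) *For $K\ge3$, $K$ divides $d$.* Let $\Lambda$ be the space of antisymmetric $K\times K$ matrices. For fixed $x$, or for fixed $y$, the matrices $G$ span all $K\times K$ matrices, so the antisymmetric ones among them span $\Lambda$. In particular, the same ranges occur at A and at B.

Fix such a range $W$. Let $\mathcal A$ and $\mathcal B$ be the spans of the $A_x$ and of the $B_y$ that have range $W$. By (ii), $\mathcal A\Lambda\subseteq\mathcal B$ and $\mathcal B\Lambda\subseteq\mathcal A$. For distinct indices $i,j,k$, the matrix units satisfy

$$(e_{ij}-e_{ji})(e_{jk}-e_{kj})=e_{ik},\qquad (e_{ij}-e_{ji})^2=-e_{ii}-e_{jj}.$$

For $K\ge3$, products of two elements of $\Lambda$ therefore span all $K\times K$ matrices. It follows that $\mathcal A$ and $\mathcal B$ each contain every linear map from $\mathbb C^K$ to $W$.

Now let $A_x$ have range $W$ and let $B_y$ have a different range. By (ii), $A_x^\dagger B_y$ is symmetric. Taking linear combinations over such $x$ shows that $LA_x^\dagger B_y$ is symmetric for every $K\times K$ matrix $L$, which forces $A_x^\dagger B_y=0$. Distinct ranges are thus orthogonal. They have dimension $K$ and span $\mathbb C^d$, so $K$ divides $d$.

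(iv) *$K$ is a power of two.* For $K\ge3$, identify $W$ with $\mathbb C^K$. The matrices $X=A_x^\dagger$ and $Y=B_y$ belonging to $W$ then form two spanning families of unitaries with $(XY)^T=\pm XY$. Equivalently, $X^T=\pm(Y^T)^{-1}XY$. Fix members $X_0$ and $Y_0$, and put $g=X_0^{-1}X$ and $h=YY_0^{-1}$. Comparing the expressions for $X^T$ obtained from $Y$ and from $Y_0$ gives

$$XhX^{-1}=\pm Y^T(Y_0^T)^{-1}.$$

Up to its sign, the right side does not depend on $X$. Hence $ghg^{-1}=\pm h$ for all $g$ and $h$.

Since the $h$ span the matrix space, this space is a direct sum of joint eigenspaces of the maps $L\mapsto gLg^{-1}$. Each eigenspace is labelled by a pattern of signs and contains some invertible $h$. If $L$ is in the same eigenspace as $h$, then $h^{-1}L$ commutes with all $g$ and is a scalar. Each eigenspace is therefore one-dimensional, and exactly $K^2$ sign patterns occur. A product of two invertible eigenvectors is again an eigenvector, so the patterns form a group in which every element squares to the identity. The order $K^2$ of such a group is a power of two, which completes the proof.

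For example, a three-mode HOM fringe with $\eta=\mathcal V=1$ can be obtained from a pair of entangled qutrits with feed-forward, but not in any Franson-type scheme with the same resource.

**Required detector resolution.** One might hope to avoid time-resolved detection by using more entanglement. Suppose that $\omega$ is maximally entangled, with any dimension $K$, and that only $m$ distinguishable outcomes at A can lead to a count in each setting. We show that a Franson-type scheme with unit visibility then satisfies

$$\eta\le\frac{2m}{d(d-1)} . \quad (13)$$

Fix a setting and one outcome at A, and let $E_0$ be their contribution to the counted events. Decompose the operator of this outcome into rank-one terms with matrices $A_k$. Decompose likewise, with matrices $B_l$, the total operator of the outcomes at B that are counted with it. Both operators are at most the identity, so $\|\sum_k\alpha_kA_k\|^2\le\sum_k|\alpha_k|^2$ for any coefficients $\alpha_k$, and similarly for $B_l$.

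Let $T$ and $T'$ be the block matrices with $(k,l)$ blocks $A_kB_l^T/\sqrt K$ and $B_lA_k^T/\sqrt K$. Then $\mathrm{Tr}\,E_0=\|T\|^2$ and $\mathrm{Tr}(SE_0)=\mathrm{Tr}(T^\dagger T')$. The rank of $T$ is at most $K$, so $\|T\|_1\le\sqrt K\|T\|$. For unit vectors $\mu$ and $\nu$, the Cauchy-Schwarz inequality gives

$$\sqrt K\,|\mu^\dagger T'\nu|=\Big|\sum_{i,j,p}\Big(\sum_k\bar\mu_{ki}A_k\Big)_{jp}\Big(\sum_l\nu_{lj}B_l\Big)_{ip}\Big|\le1 .$$

The operator norm of $T'$ is thus at most $1/\sqrt K$, and $|\mathrm{Tr}(SE_0)|\le(\mathrm{Tr}\,E_0)^{1/2}$. At unit visibility $\mathrm{Tr}(SE_0)=-\mathrm{Tr}\,E_0$, so $\mathrm{Tr}\,E_0\le1$. Adding the $m$ outcomes and averaging over the settings gives $\eta d(d-1)/2\le m$, which is Eq. (13).

With two time-integrating detectors at A, the efficiency is therefore at most $4/[d(d-1)]$, however large $K$ is. Our interferometers resolve $m=dK$ outcomes. This is within a factor of four of the number $d(K-1)/2$ that Eq. (13) requires at their efficiency.

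**Interference of $N$ photons in separate interferometers.** For independent wavepackets, the output statistics of any linear network are determined by the cyclic traces $\mathrm{Tr}(\rho_N\cdots\rho_1)$ of ordered subsets of the photons<sup>23</sup>. Such traces have been probed by mixing the photons at beamsplitters<sup>24,25</sup>. They equal $\mathrm{Tr}(\rho C)$, where $(C\psi)(t_1,\dots,t_N)=\psi(t_2,\dots,t_N,t_1)$. For $N\ge3$, the counterpart of Eq. (1) is

$$E=\frac\eta2\left[1-\frac{\mathcal V}{2}\left(e^{i\varphi}C+e^{-i\varphi}C^\dagger\right)\right],\qquad 0<\mathcal V\le1. \quad (14)$$

Let the polarization state be $(|H\rangle^{\otimes N}+e^{i\varphi}|V\rangle^{\otimes N})/\sqrt2$, and let the stations share uniformly random integers $s_1,\dots,s_N$ modulo $d$. Station $j$ delays its $V$ component cyclically by $s_j-s_{j+1}$, with $s_{N+1}=s_1$. It records the time $t_j$ and the analyzer result $a_j$. An event is counted if $\prod_ja_j=-1$ and $t_j-s_j$ is the same at all stations.

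The amplitude of a counted event is $2^{-(N+1)/2}[(1-e^{i\varphi}C)\psi](t_1,\dots,t_N)$. There are $2^{N-1}$ counted analyzer patterns, and any given list of times satisfies the timing condition with probability $d^{1-N}$. We thus obtain Eq. (14) with

$$\mathcal V=1,\qquad \eta=d^{\,1-N}. \quad (15)$$

This scaling with $d$ is optimal. Any Franson-type scheme with $K$ auxiliary modes per station, in any state, satisfies

$$\eta\le\frac{8K^{N-1}d\,(d^N+d)}{(\mathcal Vd^N-2d^2)^2} \quad (16)$$

whenever $\mathcal Vd^N>2d^2$. For large $d$, the right side is asymptotic to $8\mathcal V^{-2}(K/d)^{N-1}$.

To prove this, fix a setting and a pure component of $\omega$, and refine the local measurements as before. An event has measurement vector $v=(A_1\otimes\cdots\otimes A_N)\xi$. Here $\xi$ is the complex conjugate of the auxiliary state, and the $d\times K$ matrix $A_j$ depends only on the outcome at station $j$. Let $Q_j$ project onto the range of $A_j$, so that $\mathrm{Tr}\,Q_j\le K$, and let $Q=\bigotimes_jQ_j$. Since $Qv=v$, we have $|\langle v|C|v\rangle|\le\|v\|\,\|QCv\|$.

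The operator $C$ moves the wavepacket of station $j$ to station $j+1$. Dropping the projector $Q_1$ therefore gives

$$\|QCv\|^2\le\langle\xi|\,A_1^\dagger Q_2A_1\otimes\cdots\otimes A_{N-1}^\dagger Q_NA_{N-1}\otimes A_N^\dagger A_N\,|\xi\rangle .$$

The outcome at station 1 appears only in the first factor. By Eq. (12), summing over it replaces this factor by $(\mathrm{Tr}\,Q_2)1_K\le K1_K$. The outcome at station 2 then appears only in the second factor, and we continue in order. The last station contributes a factor $d$, so $\sum\|QCv\|^2\le dK^{N-1}$. The Cauchy-Schwarz inequality over the counted events, settings and components now yields

$$|\mathrm{Tr}(CE)|^2\le dK^{N-1}\,\mathrm{Tr}\,E . \quad (17)$$

We have $\mathrm{Tr}\,C=d$ and $\mathrm{Tr}\,C^2\le d^2$. Equation (14) therefore implies $|\mathrm{Tr}(CE)|\ge\eta(\mathcal Vd^N-2d^2)/4$ and $\mathrm{Tr}\,E\le\eta(d^N+d)/2$. Substitution in Eq. (17) gives Eq. (16).

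## Conclusion

We have shown that a polarization-based Franson interferometer with a random delay and time-resolved detection gives the exact HOM fringe of any two-photon wavepacket in $d$ temporal modes. It thereby tests indistinguishability while the photons remain apart in every event, including the discarded ones. With $K$-dimensional entanglement, the highest efficiency at unit visibility is $(K-1)/(d-1)$, and we have determined all pairs $(K,d)$ for which it is reached without feed-forward. More generally, visibility and efficiency obey the tight relation of Eq. (8). The same mechanism gives $N$-photon interference with the best possible scaling in $d$.

The schemes have not been tested experimentally. Their linear-optical form requires the photons themselves to carry the auxiliary entanglement, and the detectors must resolve the time bins, which favours narrowband or time-bin-encoded photons. Two quantities remain undetermined: the exact optimum without feed-forward for the other pairs $(K,d)$, and the optimal prefactor for $N\ge3$.
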